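\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts,hyperref}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ua}{u_{\rm app}}
\newcommand{\Err}{\mathrm{Err}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

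\title{Global existence, scattering and blow-up of small data solutions to
quasilinear wave systems on $\R^2\times\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove small data global existence and scattering for quasilinear wave systems on $\R^2\times\T^d$, where $\T^d$ is any flat torus. The quadratic terms may be arbitrary null forms, the cubic terms satisfy a partial null condition, and the terms of higher order are unrestricted. This extends the theorems of Hou, Tao and Yin, which treat two families of null forms on $\R^2\times\T$. We also show that the quadratic hypothesis is sharp: every scalar equation $g^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u=0$ that violates it has arbitrarily small solutions which blow up in finite time. In particular, the partial null condition on the quadratic terms does not imply global existence, which answers a question of those authors. Together with a theorem of Alinhac, this characterizes the scalar equations of this form that have global small solutions.

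\medskip\noindent
\textbf{Keywords.} Quasilinear wave system, product space, null condition, normal form, ghost weight, blow-up

\smallskip\noindent
\textbf{2020 Mathematics Subject Classification.} 35L05, 35L15, 35L72, 35B44
\end{abstract}

\tableofcontents

\section{Background and main results}

Let $\T^d=\R^d/\Lambda$, $d\ge1$, be a flat torus. This paper concerns the Cauchy problem
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u^i=F^i(u,\p u,\p^2u):=G^{\alpha\beta}_{ij}(u,\p u)\p^2_{\alpha\beta}u^j+H^i(u,\p u),\qquad i=1,\dots,m,\\
&(u,\p_tu)(0,x,y)=(u_{(0)},u_{(1)})(x,y),
\end{aligned}\right.
\end{equation}
where $(t,x,y)\in[0,\infty)\times\R^2\times\T^d$, $\Box=\p_t^2-\Delta_x-\Delta_y$, $\p=(\p_0,\dots,\p_{2+d})=(\p_t,\nabla_x,\nabla_y)$, and repeated indices are summed. The functions $G$ and $H$ are smooth near the origin, $G^{\alpha\beta}_{ij}=G^{\beta\alpha}_{ij}=G^{\alpha\beta}_{ji}$, and
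\begin{equation}\label{Taylor}
\begin{split}
G^{\alpha\beta}_{ij}&=Q^{\alpha\beta\gamma}_{ijk}\p_\gamma u^k+C^{\alpha\beta\gamma\gamma'}_{ijkl}\p_\gamma u^k\p_{\gamma'}u^l+R^{\alpha\beta\gamma}_{ijkl}\p_\gamma u^k\,u^l+O(|u|^3+|\p u|^3),\\
H^i&=Q^{\alpha\beta}_{ijk}\p_\alpha u^j\p_\beta u^k+C^{\alpha\beta\gamma}_{ijkl}\p_\alpha u^j\p_\beta u^k\p_\gamma u^l+R^{\alpha\beta}_{ijkl}\p_\alpha u^j\p_\beta u^k\,u^l+O(|u|^4+|\p u|^4).
\end{split}
\end{equation}
A tensor $Q^{\alpha_1\cdots\alpha_l}$ satisfies the \emph{null condition} if $Q^{\alpha_1\cdots\alpha_l}\xi_{\alpha_1}\cdots\xi_{\alpha_l}=0$ whenever $\xi_0^2=\xi_1^2+\dots+\xi_{2+d}^2$. Following \cite{HTY0}, it satisfies the \emph{partial null condition} if this holds for those null $\xi$ with $\xi_3=\dots=\xi_{2+d}=0$. Our hypotheses, for all values of the Latin indices, are:
\begin{itemize}
\item[(N2)] the two tensors $Q$ in \eqref{Taylor} satisfy the null condition;
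\item[(N3)] the four tensors $C$ and $R$ in \eqref{Taylor} satisfy the partial null condition.
\end{itemize}
Write $Q_0(f,g)=\p_tf\p_tg-\nabla_{x,y}f\cdot\nabla_{x,y}g$ and $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$. Three groups of examples should be kept in mind.

\smallskip
(1) {\bf Physical and geometric models.} The potential flow of Chaplygin gases, the relativistic membrane equation and wave maps (see \cite[Section 1]{HTY1}) satisfy (N2) and (N3) for every $d$.

(2) {\bf Null forms with a periodic derivative.} The equation $\Box u=Q_{03}(\p_tu,u)$ satisfies (N2) and (N3). It is not covered by \cite{HTY1,HTY2}, even for $d=1$.

(3) {\bf An equation with only the partial null condition.} On $\R^2\times\T$, the quadratic term of
\begin{equation}\label{model}
\Box u=\p_yu\,\p_y^2u
\end{equation}
satisfies the partial null condition but violates (N2).
\smallskip

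With $\w x=(1+|x|^2)^{1/2}$, we measure the data by
\begin{equation}\label{norm}
\|(u_{(0)},u_{(1)})\|_{N,\kappa}:=\sum_{|a|\le N+1}\|\w x^{\kappa-1+|a|}\p_{x,y}^au_{(0)}\|_{L^2}+\sum_{|a|\le N}\|\w x^{\kappa+|a|}\p^a_{x,y}u_{(1)}\|_{L^2}.
\end{equation}
Let $P_{=0}$ be the average over $\T^d$ and $P_{\ne0}={\rm Id}-P_{=0}$.

\begin{theorem}\label{thm1}
Assume {\rm(N2)} and {\rm(N3)}. Let $\frac9{10}<\kappa<1$, and let $N\ge32$ if $d=1$ and $N\ge d+44$ if $d\ge2$. If $\ve:=\|(u_{(0)},u_{(1)})\|_{N,\kappa}$ is small enough, then \eqref{QWE} has a global solution with $\p u\in C([0,\infty);H^N(\R^2\times\T^d))$, and
\begin{equation}\label{decay}
\begin{split}
|P_{=0}u|+\w{t-|x|}|\p P_{=0}u|&\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{1/2-\kappa},\\
|P_{\ne0}u|+|\p P_{\ne0}u|&\le C\ve\w{t+|x|}^{-3/2}\w{t-|x|}^{1/2}.
\end{split}
\end{equation}
Moreover, there is a finite energy solution of $\Box u^\infty=0$ such that
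\begin{equation}\label{scatter}
\|\p(u-u^\infty)(t)\|_{H^{N'}}\le C\ve^2\w t^{-1/2},
\end{equation}
where $N'=N-17$ if $d=1$ and $N'=N-[d/2]-25$ if $d\ge2$.
\end{theorem}

For the converse we consider the scalar equations
\begin{equation}\label{scalar}
g^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u=0,\qquad g^{\alpha\beta}=g^{\beta\alpha}\ \text{smooth},\quad g(0)={\rm diag}(1,-1,\dots,-1).
\end{equation}

\begin{theorem}\label{thm2}
Suppose that \eqref{scalar} violates {\rm(N2)}. Let $N\ge4$ and $\frac12<\kappa<1$. There are $c,C>0$ with the following property. For every small $\ve>0$ there exist compactly supported data with $\|(u_{(0)},u_{(1)})\|_{N,\kappa}\le C\ve$ whose classical solution exists for $0\le t<T_\ve:=c(e^{1/\ve}-1)$ and satisfies
\[
\sup_{0\le t<T_\ve}\|\p u(t)\|_{L^\infty}\le C\ve,\qquad \liminf_{t\uparrow T_\ve}\,(T_\ve-t)\|\p^2u(t)\|_{L^\infty}>0 .
\]
For equation \eqref{model}, the same holds for every $\kappa>\frac12$.
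\end{theorem}

\begin{corollary}\label{cor}
Let $N$ and $\kappa$ be as in Theorem \ref{thm1}. Equation \eqref{scalar} has a global classical solution for all data that are sufficiently small in the norm \eqref{norm} if and only if it satisfies {\rm(N2)} and {\rm(N3)}.
\end{corollary}

\begin{remark}
The closest earlier results are two theorems of Hou, Tao and Yin on $\R^2\times\T$. Theorem 1.1 of \cite{HTY1} treats quadratic terms of type $Q_0$. Theorem 1.1 of \cite{HTY2} treats $Q_{\alpha\beta}$ with $\alpha,\beta\le2$, and a remark there asserts that the two types can be combined, also in fully nonlinear form. Theorem \ref{thm1} contains both theorems. It admits all null forms, all flat tori, general dependence on $u$ in the terms of order four and higher, and the weight $\w x^{\kappa+|a|}$ on $u_{(1)}$ in place of $\w x^{4+|a|}$. It needs no more derivatives, and \eqref{decay} is stronger than the decay stated there.
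\end{remark}

\begin{remark}
The partial null condition gives global existence for quadratic equations on $\R^3\times\T$ and for cubic equations on $\R^2\times\T$ \cite{HTY0}. Remark 1.7 of \cite{HTY1} leaves open whether it suffices for quadratic equations on $\R^2\times\T$. Equation \eqref{model} belongs to the class considered there. By Theorem \ref{thm2} with $\kappa=5$, the answer is no, also for data that are small in the norm of \cite{HTY1}. There is no conflict with the theorems of \cite{HTY1,HTY2}, whose quadratic terms satisfy (N2).
\end{remark}

\begin{remark}
The necessity of (N3) in Corollary \ref{cor} is Alinhac's theorem \cite{Al01b}; the other two parts are new. Theorem \ref{thm2} constructs particular data and does not describe generic ones. We do not prove a matching lower bound for the lifespan, and we do not treat blow-up caused by semilinear terms.
\end{remark}

A Fourier expansion in $y$ turns \eqref{QWE} into a wave equation coupled to infinitely many Klein--Gordon equations. For finite systems of this kind in two dimensions see \cite{DMY,IS,Zhang}, and for null forms on $\R^3\times\T$ see \cite{HS}. Two-dimensional Klein--Gordon systems with resonant masses require a null condition of their own \cite{DFX,KOS}. On a torus such resonances occur between any two collinear frequencies, and this is why the partial null condition is not enough.

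We describe the main points of the proofs.

\smallskip
{\bf $\bullet$ One normal form for all null forms.} We decompose into zero and non-zero modes as in \cite{HTY1,HTY2}. Every null form in two non-zero modes is then $\Box$ of a quadratic expression, up to cubic terms and the forms $Q_{\alpha\beta}$ with $\alpha,\beta\le2$, which decay faster. This extends the algebraic normal forms of \cite{Kos,KOS}. The null condition removes the collinear resonances, and the lattice structure excludes small divisors. The energy estimate uses Alinhac's ghost weight \cite{Al01a} together with an exterior weight as in \cite{LR}.

{\bf $\bullet$ Blow-up by solving backward.} If (N2) fails, a wave $t^{-1}U(y-\sqrt{t^2-|x|^2})$ obeys Burgers' equation in the slow time $\ve\log t$. We describe it with Alinhac's blow-up system \cite{Al99}, and correct it so that the error vanishes to high order at the first singular point. We then solve backward from that point with singular weights. Backward constructions are used for other equations in \cite{Merle,CMZ}, and from infinite time for quasilinear waves in \cite{Yu}.

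\medskip\noindent{\bf Notations.}
\begin{itemize}
\item $r=|x|$, $\sigma=\w{t+r}$, $\tau=\w{t-r}$, $\nu=\kappa-\frac12$, $u_0=P_{=0}u$, $u_*=P_{\neq0}u$.
\item $\omega_\mu=\tau^{-\mu}$ for $r\le t$, and $\omega_\mu=\tau^{-\kappa}$ for $r\ge t$.
\item $L_j=x_j\p_t+t\p_j$ $(j=1,2)$, $\Omega=x_1\p_2-x_2\p_1$, $S=t\p_t+x\cdot\nabla_x$, $\Gamma=\{\p_{t,x},L_1,L_2,\Omega\}$, $Z=\Gamma\cup\{\nabla_y\}$.
\item $\bar\p=(\nabla_x+\frac xr\p_t,\nabla_y)$, $\Box_{t,x}=\p_t^2-\Delta_x$, $|Z^{\le k}f|=\sum_{|a|\le k}|Z^af|$.
\item $s=[d/2]+1$ and $|f|_k=\sum_{|a|\le k}\|Z^af(t,x,\cdot)\|_{H^s(\T^d)}$, which is a function of $(t,x)$.
\item $\Lambda^*$ is the lattice of frequencies of $\T^d$, and $f=\sum_{n\in\Lambda^*}f_n(t,x)e^{in\cdot y}$.
\end{itemize}

Section 2 collects the basic inequalities and the bootstrap assumptions. Sections 3 and 4 give the pointwise estimates and Section 5 the energy estimate. Theorem \ref{thm1} is proved in Section 6, and Theorem \ref{thm2} and Corollary \ref{cor} in Section 7. The normal form is derived in the Appendix.

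\section{Preliminaries and bootstrap assumptions}

\subsection{Some basic lemmas}

The fields $Z$ commute with $\Box$, $P_{=0}$ and $P_{\ne0}$. If a multilinear form satisfies the null or the partial null condition, then $Z^a$ applied to it is a sum of forms of the same kind in the functions $Z^bu$ (see \cite[Lemma 6.6.5]{Hor}). The same holds for the span of the $Q_{\alpha\beta}$ with $\alpha,\beta\le2$.

Since $\p f=(1,-x/r,0)\p_tf+O(|\bar\p f|)$, a form with the partial null condition is bounded by a sum of products in each of which one derivative is a $\bar\p$. We also use the standard inequalities \cite{Hor,Sogge}
\begin{gather}
\sigma|(\nabla_x+\tfrac xr\p_t)f|\ls|\Gamma f|+\tau|\p f|,\qquad \tau|\p_{t,x}f|\ls|\Gamma f|+|Sf|,\label{good}\\
\sigma|Q_{\alpha\beta}(f,g)|\ls|\Gamma f||\p g|+|\p f||\Gamma g|\qquad(\alpha,\beta\le2),\label{strong}
\end{gather}
and the identity
\begin{equation}\label{cas}
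S^2+S=(t^2-r^2)\Box_{t,x}+L_1^2+L_2^2-\Omega^2 .
\end{equation}
Substituting $\p_j=t^{-1}(L_j-x_j\p_t)$ in the region $t\ge1$, $t/2\le r\le2t$, and using $\tau\approx\sigma$ elsewhere, gives
\begin{equation}\label{box}
|\Box_{t,x}f|\ls(\tau/\sigma)|\Gamma^{\le2}f| .
\end{equation}

The first inequality below is a fixed-time form of one due to Georgiev \cite{Geo}.

\begin{lemma}\label{sob}
Let $f(t,x)$ take values in a Hilbert space and have compact support in $x$. Then
\begin{equation}\label{sob1}
|f(t,x)|\ls\sigma^{-1/2}\omega_0\,\|\omega_0^{-1}\Gamma^{\le2}f(t)\|_{L^2(\R^2)},
\end{equation}
and the same holds with $\omega_0$ replaced by $1$. For $r\ge\w t/2$,
\begin{equation}\label{sob2}
\int_{\mathbb S^1}|f(t,r\vartheta)|^2d\vartheta\ls r^{-1}\tau\omega_0^2\,\|\omega_0^{-1}\p_rf(t)\|^2_{L^2(\R^2)} .
\end{equation}
\end{lemma}
\begin{proof}
Put $R=\max(1,t^{1/2})$. On the ball $|x'|\le2R$ we have $\omega_0\approx1$ and $R^{|a|}|\nabla_x^af|\ls|\Gamma^{\le2}f|$ for $|a|\le2$, because $t\p_j=L_j-x_j\p_t$. The Sobolev inequality on this ball gives \eqref{sob1} for $r\le R$.

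For $r\ge R$ put $l=\max(1,t/r)\le r$. On the annulus $r\le|x'|\le r+l$ the same identity gives $l|\p_rf|\ls|\Gamma f|$. The one-dimensional Sobolev inequalities in the radius and in the angle bound $|f(t,x)|^2$ by $C(lr)^{-1}$ times the integral of $|\Gamma^{\le2}f|^2$ over the annulus. Here $lr\approx\sigma$, and $\omega_0$ is nonincreasing in $r$. This proves \eqref{sob1}.

For \eqref{sob2}, integrate $\p_rf$ from infinity and use Cauchy--Schwarz with $\int_r^\infty\omega_0^2\,dr'/r'\ls r^{-1}\tau\omega_0^2$. This last bound holds because $\kappa>\frac12$.
\end{proof}

The space $H^s(\T^d)$ is an algebra contained in $L^\infty$, and it is stable under composition with smooth functions. We write $\cT$ for any bilinear map
\[
\cT(f,g)=\sum_{n,n'\ne0}b(n,n')f_ng_{n'}e^{i(n+n')\cdot y}
\]
with bounded symbol $b$. Such a map obeys the Leibniz rule for $Z$, and $\|\cT(f,g)\|_{H^s}\ls\|f\|_{H^s}\|g\|_{H^s}$. Let $F_2$ be the quadratic part of $F$, and set
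\[
p=3\ \text{ if }d=1,\qquad p=5\ \text{ if }d\ge2 .
\]
The next lemma is proved in the Appendix. Component indices are suppressed.

\begin{lemma}\label{NF}
Under {\rm(N2)} we have $F_2(u_*)=\Box B+\cN$. Here $B$ is a finite sum of terms $\cT(\p^au_*,\p^bu_*)$ with $|a|,|b|\le p-2$, and $\cN$ is a finite sum of terms
\begin{align}
&\cT(\p_\alpha\p^au_*,\p_\beta\p^bu_*)-\cT(\p_\beta\p^au_*,\p_\alpha\p^bu_*),&&\alpha,\beta\le2,\quad|a|,|b|\le p-2,\label{N1}\\
&\cT(\p^a\Box u_*,\p^bu_*),&&|a|\le p-2,\quad|b|\le p.\label{N2}
\end{align}
\end{lemma}

\subsection{Bootstrap assumptions}

In Sections 2--6 the data are smooth and compactly supported, so that $u(t)$ has compact support. This restriction is removed at the end of Section 6. Put
\[
N_0=N-s-2,\quad N_1=N_0-p-1,\quad N_2=N_1-p,\quad K=N_2-p-1,\quad \delta=\tfrac12\min(5\nu-2,1-\kappa).
\]
Then $0<\delta<\frac1{20}$. The hypothesis on $N$ gives $K\ge N/2+2$, and $N'=K-p$. Define
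\[
A_k=|u_0|_k+\tau|\p u_0|_{k-1},\qquad c_k=|u_*|_k,\qquad E(t)=\sum_{|a|\le N}\|\omega_0^{-1}\p Z^au(t)\|_{L^2(\R^2\times\T^d)} .
\]

At $t=0$, the Sobolev inequality on the sets $\{|x'-x|\le\w x/2\}\times\T^d$ gives
\begin{equation}\label{data}
\|\p^au(0,x,\cdot)\|_{H^s}\ls\ve\w x^{-\kappa-|a|}\quad(|a|\le N_0+1),\qquad E(0)\ls\ve .
\end{equation}
To include time derivatives here, solve the equation for $\p_t^2u$ and argue by induction on their number. Each term of $F$ either carries at least two derivatives or has at least four factors, and $3\kappa\ge2$. Hence $\|\w x^{\kappa-1+|a|}\p^au(0)\|_{L^2}\ls\ve$ for $|a|\le N+1$.

We assume that on $[0,T_0]$
\begin{equation}\label{BA}
A_K\le\ve_1\sigma^{-1/2}\tau^{-\nu},\qquad c_K\le\ve_1\sigma^{-1},
\end{equation}
where $\ve\le\ve_1\le\ve^{1/2}$, and we put
\[
\ve_2=\ve+\sup_{0\le t\le T_0}\w t^{-\delta}E(t).
\]
Implicit constants do not depend on $\ve,\ve_1,\ve_2$ or $T_0$. Let $V=u-B$, $V_0=P_{=0}V$ and $V_*=P_{\ne0}V$.

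\begin{lemma}\label{NL}
For $k\le N_0-2$,
\begin{equation}\label{F*}
|\Box u_*|_k\ls\ve_1\sigma^{-1/2}\tau^{-1/2}c_{k+2}+\tau^{-1}c_KA_{k+2}.
\end{equation}
For $k\le N_0-p$,
\begin{align}
|B|_{k+2}&\ls\ve_1\sigma^{-1}c_{k+p},\label{B}\\
|\Box V_0|_k&\ls\ve_1\sigma^{-3/2}\big(\tau^{-3\nu}A_{k+p}+\tau^{-\nu}c_{k+p}\big)+\ve_1\sigma^{-2}|u_0|_k,\label{V0}\\
|\Box V_*|_k&\ls\ve_1\sigma^{-1/2}\tau^{-1-\nu}c_{k+p}+\tau^{-1}c_KA_{k+p}.\label{V*}
\end{align}
\end{lemma}
\begin{proof}
In every product below, all factors but one have order at most $(N_0+p)/2\le K$, so \eqref{BA} applies to them. This gives \eqref{B}. Decompose
\[
F(u)=F(u_0)+F_2(u_*)+\cL+\cR,
\]
where $\cL$ consists of the quadratic and cubic terms that are linear in $u_*$. Then $P_{=0}\cL=0$. The remainder $\cR$ consists of cubic terms with at least two factors $u_*$, and of terms of order four or more with at least one.

By the partial null conditions and \eqref{good},
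\[
|F(u_0)|_k\ls(\sigma^{-1}\tau^{-1}A_K+A_K^3)A_{k+2}\ls\ve_1\sigma^{-3/2}\tau^{-3\nu}A_{k+2},
\]
where we used $3\nu\le1+\nu$. Every term of $\cL$ contains a differentiated factor $u_0$, so
\[
|\cL|_k\ls\tau^{-1}(A_Kc_{k+2}+c_KA_{k+2}).
\]
The cubic terms of $\cR$ are bounded by $(A_K+c_K)c_Kc_{k+2}+c_K^2(|u_0|_k+\tau^{-1}A_{k+2})$. Its other terms are bounded by $(A_K+c_K)^2\big((A_K+c_K)c_{k+2}+c_KA_{k+2}\big)$. Hence
\begin{equation}\label{R}
|\cR|_k\ls\ve_1\sigma^{-3/2}\tau^{-\nu}c_{k+2}+\ve_1\sigma^{-1}c_K\big(|u_0|_k+\tau^{-2\nu}A_{k+2}\big).
\end{equation}
Together with $|F_2(u_*)|_k\ls c_Kc_{k+2}$, these bounds give \eqref{F*}.

Inequality \eqref{strong} comes from an identity whose coefficients depend only on $(t,x)$, so it also applies to \eqref{N1}. With \eqref{F*} we obtain
\begin{align*}
|\cN|_k&\ls\sigma^{-1}c_Kc_{k+p}+c_K|\Box u_*|_{k+p-2}+|\Box u_*|_{K-2}\,c_{k+p}\\
&\ls\ve_1\sigma^{-3/2}\tau^{-1/2}c_{k+p}+\ve_1\sigma^{-1}\tau^{-1}c_KA_{k+p}.
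\end{align*}
Thus $\cN$ satisfies \eqref{R} with $k+p$ in place of $k+2$. Since $\Box V_0=F(u_0)+P_{=0}(\cR+\cN)$ and $\Box V_*=\cL+P_{\ne0}(\cR+\cN)$, the bounds \eqref{V0} and \eqref{V*} follow.
\end{proof}

\section{Pointwise estimates of the zero modes}

\subsection{A linear estimate}

Weighted $L^\infty$--$L^\infty$ estimates of the following kind are classical; compare \cite{Kubo}. We need a scale invariant version, because of the last term in \eqref{V0}.

\begin{lemma}\label{wave}
Let $0\le\mu\le\kappa$ and $k\ge2$. Suppose that $w=w(t,x)$ satisfies
\[
|\Gamma^{\le k}\Box_{t,x}w|\le\sigma^{-2}(\sigma/\tau)^\delta\omega_\mu\quad\text{on }[0,T_0],\qquad|\p^aw(0,x)|\le\w x^{-\kappa-|a|}\quad(|a|\le k+3).
\]
Then $|w|_k+\tau|\p w|_{k-2}\ls\sigma^{-1/2}\tau^{1/2}\omega_\mu$ on $[0,T_0]$.
\end{lemma}
\begin{proof}
Let $f=\Gamma^aw$ with $|a|\le k$. Subtract from $f$ the function $\chi_0(t/\w x)(f+t\p_tf(0,x))$, with $f$ evaluated at $(0,x)$ and $\chi_0$ a cutoff equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. This function is $O(\sigma^{-\kappa})$, and its d'Alembertian is $O(\sigma^{-2-\kappa})$. So we may assume that $f$ has zero data. Then
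\[
|f(t,x)|\le\iint_{0\le t'\le t-|x-x'|}\frac{|\Box f(t',x')|\,dx'dt'}{\sqrt{(t-t')^2-|x-x'|^2}} .
\]
Put $q=t-r$, $\lambda=|x'|$, $q'=t'-\lambda$, and let $\vartheta\in(-\pi,\pi]$ be the angle between $x$ and $x'$. In the domain of integration $-(t+r)\le q'\le q$. The expression under the root equals $R^2(1-\lambda/\lambda_*)$, where
\[
R^2=(q-q')(t+r-q'),\qquad\lambda_*=\frac{R^2}{2(t-q'-r\cos\vartheta)}\ls\frac{q-q'}{\vartheta^2}.
\]
Regard $\omega_\mu$ as a function of $q'$. Since $\w{t'+\lambda}\gtrsim\w{q'}+\lambda$, we have $\lambda|\Box f|\ls\lambda^{\delta-1}\w{q'}^{-\delta}\omega_\mu(q')$. Integration over $0<\lambda<\lambda_*$ produces $C\lambda_*^\delta$, and $|\vartheta|^{-2\delta}$ is integrable. Therefore
\[
|f(t,x)|\ls\int_{-(t+r)}^q\omega_\mu(q')\w{q'}^{-\delta}(t+r-q')^{-1/2}(q-q')^{\delta-1/2}dq' .
\]

Suppose first that $r\ge t/2$ and $t+r\ge1$. Then $t+r-q'\ge2r\gtrsim\sigma$. The remaining integral is $O(\tau^{1/2}\omega_\mu(q))$, because $\mu+\delta\le\kappa+\delta<1$ and $\kappa>\frac12$. In all other cases $\tau\approx\sigma$, and $t+r-q'\ge q-q'$ gives the bound $C\sigma^{-\mu}$. This proves the estimate for $|w|_k$.

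Now let $|a|\le k-2$. By \eqref{cas}, both $f$ and $(S^2+S)f$ are $O(\sigma^{-1/2}\tau^{1/2}\omega_\mu)$. This weight is comparable at all points $e^\lambda(t,x)$ with $-1\le\lambda\le0$, and $S=\p_\lambda$ along that segment. One-dimensional interpolation gives the same bound for $Sf$, and \eqref{good} completes the proof.
\end{proof}

\subsection{Estimates of the zero modes}

\begin{lemma}\label{level0}
We have
\begin{equation}\label{L0}
c_{N_0}+|\p u_0|_{N_0}\ls\ve_2\sigma^{\delta-1/2}\omega_0,\qquad A_{N_0}\ls\ve_2\sigma^{\delta-1/2}\tau\omega_0 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{sob1} and the Poincar\'e inequality on $\T^d$. For $r\ge\w t$, the bound for $|u_0|_{N_0}$ follows from \eqref{sob2} and the Sobolev inequality on the circle. For $r<\w t$, integrate the first bound in the radial direction from $r$ to $\w t$.
\end{proof}

\begin{lemma}\label{step}
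Let $2\le k\le N_0-p$ and $0\le\mu\le\kappa$. If
\begin{equation}\label{hyp}
\sigma^{-3/2}\big(\tau^{-3\nu}A_{k+p}+\tau^{-\nu}c_{k+p}\big)\ls\ve_2\sigma^{-2}(\sigma/\tau)^\delta\omega_\mu,
\end{equation}
then $A_{k-1}\ls\ve_2\sigma^{-1/2}\tau^{1/2}\omega_\mu$.
\end{lemma}
\begin{proof}
Let $M$ be the supremum of $|u_0|_k/(\sigma^{-1/2}\tau^{1/2}\omega_\mu)$ on $[0,T_0]\times\R^2$, which is finite. By \eqref{V0},
\[
|\Box V_0|_k\ls\ve_1(\ve_2+M)\sigma^{-2}(\sigma/\tau)^\delta\omega_\mu .
\]
By \eqref{B} and \eqref{hyp}, $\tau|B|_k\ls\ve_2\sigma^{-1/2}\tau^{1/2}\omega_\mu$. Applying Lemma \ref{wave} to $V_0$, with \eqref{data}, we get
\[
|u_0|_k+\tau|\p u_0|_{k-2}\ls(\ve_2+\ve_1M)\sigma^{-1/2}\tau^{1/2}\omega_\mu .
\]
Since $\ve_1$ is small, $M\ls\ve_2$, and the lemma follows.
\end{proof}

For $k=N_0-p$, the left side of \eqref{hyp} is $O(\ve_2\sigma^{\delta-2}\tau^{1-3\nu}\omega_0)$ by \eqref{L0}. Hence
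\begin{equation}\label{L1}
A_{N_1}\ls\ve_2\sigma^{-1/2}\tau^{1/2}\omega_{\mu_1},\qquad\mu_1:=3\nu-1-\delta>\tfrac1{10}.
\end{equation}
Lemma \ref{step} will be used once more in Section 6.

\section{Pointwise estimates of the non-zero modes}

We use two ideas of Klainerman: the additional decay of massive fields near the light cone \cite{Kl93}, and integration along rays \cite{Kl85}.

Write $-\Delta_yu_*=\Box u_*-\Box_{t,x}u_*$. The operator $\Delta_y^{-1}$ is bounded on functions of mean zero, so \eqref{box} and \eqref{F*} give
\begin{equation}\label{extra}
c_k\ls(\tau/\sigma)^{1/2}c_{k+2}+\sigma^{-1}\tau^{-1}A_{k+2},\qquad k\le N_0-2 .
\end{equation}
Starting from \eqref{L0} and applying this twice, we obtain
\begin{equation}\label{c1}
c_{N_0-4}\ls\ve_2\sigma^{\delta-3/2}\tau\omega_0 .
\end{equation}

\begin{lemma}\label{KG}
We have $c_{N_2}\ls\ve_2\sigma^{-1}$ and $c_K\ls\ve_2\sigma^{-3/2}\tau^{1/2}$.
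\end{lemma}
\begin{proof}
For $r\ge t-1$ the first bound follows from \eqref{c1}, since $\delta+1-\kappa<\frac12$. Let $t-r\ge1$. Note that $N_2+p=N_1\le N_0-4$. So \eqref{B}, \eqref{V*}, \eqref{L1} and \eqref{c1} give, inside the light cone,
\begin{equation}\label{in}
|V_*|_{N_2+2}\ls\ve_2\sigma^{\delta-3/2}\tau,\qquad|\Box V_*|_{N_2}\ls\ve_2\sigma^{-3/2}\tau^{-3/5}.
\end{equation}

Let $f=Z^aV_*$ with $|a|\le N_2$. Put $\rho=(t^2-r^2)^{1/2}$, $\lambda_0=\big(\frac{t+r}{t-r}\big)^{1/2}$, and
\[
\phi(\lambda)=\lambda f(\lambda t/\rho,\lambda x/\rho,\cdot),\qquad\lambda_0\le\lambda\le\rho .
\]
At the point with parameter $\lambda$ we have $\sigma\approx\lambda\lambda_0$ and $\tau\approx\lambda/\lambda_0$. By \eqref{cas},
\[
\phi''-\Delta_y\phi=\lambda\Box f+\lambda^{-1}(L_1^2+L_2^2-\Omega^2)f .
\]
By \eqref{in}, the $H^s(\T^d)$ norm of the right side is at most
\[
C\ve_2\big(\lambda^{-11/10}\lambda_0^{-9/10}+\lambda^{\delta-3/2}\lambda_0^{\delta-5/2}\big).
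\]
The integral of this over $\lambda\ge\lambda_0$ is $O(\ve_2/\lambda_0)$.

Next, $\phi'=f+Sf$, and $|Sf|\ls|\Gamma f|+\tau|\p f|$. At $\lambda=\lambda_0$ we have $\tau\approx1$, so $\phi$ and $\phi'$ are $O(\ve_2\lambda_0^{2\delta-2})$ there. Since $\phi$ has mean zero, Duhamel's formula on $\T^d$ gives $\|\phi(\rho)\|_{H^s}\ls\ve_2/\lambda_0$. As $\rho\lambda_0=t+r$, this says $|V_*|_{N_2}\ls\ve_2\sigma^{-1}$. With \eqref{B} and \eqref{c1}, the first bound follows.

The second bound follows from the first, \eqref{L1} and \eqref{extra}, since $K+2\le N_2$.
\end{proof}

\section{Energy estimate}

\begin{lemma}\label{energy}
Under \eqref{BA}, $E(t)\ls\ve\w t^{C\ve_1}$. In particular, $\ve_2\ls\ve$ if $\ve_1$ is small.
\end{lemma}
\begin{proof}
By \eqref{BA} and \eqref{good}, for $|b|\le K-1$,
\begin{equation}\label{low}
|Z^bu|\ls\ve_1\sigma^{-1/2}\tau^{-\nu},\qquad|\p Z^bu|\ls\ve_1(\sigma^{-1/2}\tau^{-1-\nu}+\sigma^{-1}),\qquad|\bar\p Z^bu|\ls\ve_1\sigma^{-1}.
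\end{equation}
Set
\[
\Theta=\ve_1\sigma^{-1}|\p Z^{\le N}u|+\ve_1\sigma^{-1/2}\tau^{-1}|\bar\p Z^{\le N}u| .
\]
Let $\phi=Z^au$ with $|a|\le N$, and write $\Box\phi-G^{\alpha\beta}\p^2_{\alpha\beta}\phi=f_a$. Because $K\ge N/2+2$, the bounds \eqref{low} apply to all but one factor in each term of $f_a$. The quadratic terms are null forms, so they are $O(\Theta)$. Terms of higher order are also $O(\Theta)$ if the remaining factor is differentiated. If it is an undifferentiated $Z^bu$, its coefficient is either a quadratic form with the partial null condition or a product of at least three factors. Hence
\begin{equation}\label{fa}
|f_a|\ls\Theta+\ve_1^2\big(\sigma^{-2}+\sigma^{-3/2}\tau^{-3\nu}\big)|Z^{\le N}u| .
\end{equation}

We claim that
\begin{equation}\label{hardy}
\big\|\omega_0^{-1}(\sigma^{-2}+\sigma^{-3/2}\tau^{-3\nu})Z^{\le N}u\big\|_{L^2}\ls\w t^{-1}(E+\ve_1).
\end{equation}
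For the term with $\sigma^{-2}$, use $|Zf|\ls\sigma|\p f|$ if at least one field is present. For $u$ itself, use $\omega_0^{-1}|u|\ls\ve_1$ and $\|\sigma^{-2}\|_{L^2}\ls\w t^{-1}$. The other term reduces to this one when $r\le\w t/2$. When $r\ge\w t/2$, \eqref{sob2} bounds its squared norm by $C\w t^{-3}E^2\int\tau^{1-6\nu}dr$, and $6\nu>2$. This proves \eqref{hardy}.

Let $\varpi=\varpi(r-t)$, where $\varpi(-\infty)=1$, $\varpi'(q)=\w q^{-2}$ for $q\le0$, and $\varpi'(q)=\w q^{2\kappa-1}$ for $q\ge0$. Then $\varpi\approx\omega_0^{-2}$ and $\varpi\tau^{-2}\ls\varpi'\ls\varpi$. Multiply the equation for $\phi$ by $\varpi\p_t\phi$ and integrate. The symmetry of $G$ gives
\[
\frac d{dt}\int\varpi e+\frac12\int\varpi'|\bar\p\phi|^2=\int\Big(\varpi f_a\cdot\p_t\phi-\p_\alpha(\varpi G^{\alpha\beta})\p_\beta\phi\cdot\p_t\phi+\frac12\p_t(\varpi G^{\alpha\beta})\p_\alpha\phi\cdot\p_\beta\phi\Big),
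\]
where $e=(\frac12+O(\ve_1))|\p\phi|^2$.

Consider the last two terms. The part of $G$ of order at least two, and its gradient, are $O(\ve_1^2\sigma^{-1})$. The linear part of $G$ produces null forms, and $\bar\p\varpi=0$. So both terms are $O(\varpi\Theta|\p\phi|)$. Finally,
\[
\varpi\Theta|\p\phi|\ls\ve_1\w t^{-1}\varpi|\p Z^{\le N}u|^2+\ve_1\varpi'|\bar\p Z^{\le N}u|^2 .
\]
After summation over $a$, the last term is absorbed on the left. Using \eqref{fa}, \eqref{hardy} and $\ve_1^2\le\ve$, we arrive at
\[
E(t)^2\ls\ve^2+\ve_1\int_0^t\w{t'}^{-1}\big(E(t')^2+\ve^2\big)dt' .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Apply Lemma \ref{step} with $k=K+1=N_2-p$ and $\mu=\kappa$. By \eqref{L1} and Lemma \ref{KG}, the left side of \eqref{hyp} is at most
\[
C\ve_2\big(\sigma^{-2}\tau^{1/2-3\nu}\omega_{\mu_1}+\sigma^{-5/2}\tau^{-\nu}\big)\ls\ve_2\sigma^{-2}\tau^{-\kappa}.
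\]
Here we used $3\nu-\frac12+\mu_1\ge\kappa$, which is the inequality $\delta\le5\nu-2$. With Lemmas \ref{KG} and \ref{energy}, we conclude that
\begin{equation}\label{final}
A_K\le C_0\ve\sigma^{-1/2}\tau^{-\nu},\qquad c_K\le C_0\ve\sigma^{-3/2}\tau^{1/2}\le C_0\ve\sigma^{-1},
\end{equation}
where $C_0$ does not depend on $\ve_1$ or $T_0$. By \eqref{data}, we may enlarge $C_0$ so that these bounds hold at $t=0$ in any case. Choose $\ve_1=2C_0\ve$ and take $\ve$ small. Then \eqref{final} improves \eqref{BA}. Local existence and the continuity argument give a global solution, and \eqref{final} gives \eqref{decay}.

Insert \eqref{final} in \eqref{B}--\eqref{V*} with $k=K-p=N'$. This gives $|\Box V|_{N'}\ls\ve^2\sigma^{-2}\tau^{-\kappa}$ and $|B|_{N'+1}\ls\ve^2\sigma^{-2}$. Hence
\[
\|\Box V(t)\|_{H^{N'}}\ls\ve^2\w t^{-3/2},\qquad\|\p B(t)\|_{H^{N'}}\ls\ve^2\w t^{-1}.
\]
By Duhamel's formula there is a free wave $u^\infty$ with
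\[
\|\p(V-u^\infty)(t)\|_{H^{N'}}\ls\int_t^\infty\|\Box V(t')\|_{H^{N'}}dt'\ls\ve^2\w t^{-1/2}.
\]
This proves \eqref{scatter}.

Smooth compactly supported data are dense for the norm \eqref{norm}, and all the bounds above depend on the data only through $\ve$. The general case follows by approximation and the local Cauchy theory. \qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

The notation introduced in this section is independent of that in Sections 2.2--6.

\subsection{Blow-up variables and the leading profile}

Let $Q(\xi)=\p_{p_\gamma}g^{\alpha\beta}(0)\xi_\alpha\xi_\beta\xi_\gamma$, where $p$ is the argument of $g$. By assumption $Q(\xi)\ne0$ for some null $\xi$, and we may take $\xi_0<0$. The directions of vectors in $\Lambda^*$ are dense in the sphere. So we may also assume that the $y$-component of $\xi$ is a positive multiple of some $n_0\in\Lambda^*\setminus\{0\}$. Looking for solutions of the form $|n_0|^{-1}\tilde u(|n_0|t,|n_0|x,n_0\cdot y)$ reduces the problem to $\T^d=\R/2\pi\mathbb Z$. We take $t=1$ as the initial time and put
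\[
T=e^{1/\ve},\qquad z=x/t,\qquad\rho=(t^2-r^2)^{1/2},\qquad\xi^0=(-\p_{t,x}\rho,1).
\]
The covector $\xi^0$ is null and depends only on $z$. We have arranged that $Q(\xi^0)\neq0$ at some point $z_0$ with $|z_0|<1$. Fix $\chi\in C_0^\infty(\{|z|<1\})$ such that $0\le\chi\le1$, $\chi(z_0)=1$, $Q(\xi^0)\ne0$ on $\operatorname{supp}\chi$, and
\[
\psi(z):=1-\chi(z)\gtrsim\min(1,|z-z_0|^2).
\]

Let $\Phi,v,U$ be functions of $(t,x,\theta)$ that are $2\pi$-periodic in $\theta$. Set $Y=\rho+\theta+\Phi$, and assume $U_\theta=vY_\theta$. Where $Y_\theta>0$ for all $\theta$, define $\ua$ by
\[
\ua(t,x,Y(t,x,\theta))=U(t,x,\theta).
\]
Let $D_i$, $i=0,1,2$, be the derivatives in $(t,x)$ at fixed $\theta$, let $D_3=0$, and let $\xi=(-D_0Y,-D_1Y,-D_2Y,1)$. Then $\p_\alpha=D_\alpha+\xi_\alpha Y_\theta^{-1}\p_\theta$. It follows that $\p\ua=DU+v\xi$ and
\begin{equation}\label{Err}
\begin{gathered}
\Err:=g^{\alpha\beta}(\p\ua)\p^2_{\alpha\beta}\ua=\cE\,\frac{v_\theta}{Y_\theta}+\cR,\\
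\cE=g^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad\cR=2g^{i\beta}\xi_\beta D_iv+g^{ij}(D_iD_jU-vD_iD_jY).
\end{gathered}
\end{equation}
This is the decomposition of \cite{Al99}.

For $h>0$, introduce $X=(X_0,X_1,X_2)=h(t,x)$, and write $v=hV$, $U=h\cU$, $\cE=h\fe$, $\cR=h^2\fr$. Then
\[
\xi=\xi^0-h(\p_X\Phi,0),\qquad\p\ua=hV\xi+h^2(\p_X\cU,0).
\]
So $\fe$ and $\fr$ are smooth functions of $h$, $X$ and the $X$-derivatives of $(\Phi,V,\cU)$ of order at most two, including at $h=0$. Since $\Box_{t,x}\rho=2/\rho$,
\begin{equation}\label{lead}
\fe|_{h=0}=2\rho^{-1}S\Phi+Q(\xi^0)V,\qquad\fr|_{h=0}=-2\rho^{-1}(S+1)V,
\end{equation}
where $\rho$ and $S$ now refer to the variable $X$.

Let $\av$ be the average in $\theta$, and $\p_\theta^{-1}$ the primitive of mean zero. The leading profile is
\begin{equation}\label{profile}
\Phi^0=-\ve\log t\,\chi(z)\sin\theta,\qquad v^0=\frac{2\ve\chi(z)\sin\theta}{\rho\,Q(\xi^0)},\qquad U^0=\p_\theta^{-1}\big(v^0(1+\Phi^0_\theta)\big).
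\end{equation}
The last definition makes sense because $\av(v^0(1+\Phi^0_\theta))=0$. Both expressions in \eqref{lead} vanish for this profile. Rescale each dyadic time interval with $h\approx1/t$, and note that every term of $\cR$ contains $v$ or $U$. We find that for $1\le t\le2T$
\begin{equation}\label{sym}
\Phi^0=O(1),\qquad v^0,U^0=O(\ve t^{-1}),\qquad\cE=O(t^{-2}),\qquad\cR=O(\ve t^{-3}).
\end{equation}
These bounds persist under any number of derivatives $tD_i$ and $\p_\theta$. The function $Y_\theta=1-\ve\log t\,\chi\cos\theta$ first vanishes at $t=T$, $z=z_0$, $\theta=0$.

\subsection{Correction at the singular point}

Fix $n=2N$. We now rescale with $h=1/T$, so that the singular point is $X_*=(1,z_0)$. In the variable $X$ the leading profile is
\[
\Phi^0=-(1+\ve\log X_0)\chi\sin\theta,\qquad V^0=\frac{2\ve\chi\sin\theta}{\rho(X)Q(\xi^0)} .
\]
In the next lemma $\ve$ and $h$ are independent parameters.

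Let $P_1,P_2,P_3$ be polynomials in $X-X_*$ of degree at most $J$. The coefficients of $P_1$ and $P_2$ lie in $C^{n+10}(\R/2\pi\mathbb Z)$, those of $P_2$ have mean zero, and those of $P_3$ are constants. Set
\begin{equation}\label{ansatz}
\begin{aligned}
\Phi&=\Phi^0+(X_0-1)P_1,&W&=V^0+(X_0-1)P_2,\\
V&=W-\av(WY_\theta),&\cU&=(X_0-1)^2P_3+\p_\theta^{-1}(VY_\theta).
\end{aligned}
\end{equation}
Since $\av Y_\theta=1$, we have $\av(VY_\theta)=0$ and $\cU_\theta=VY_\theta$ exactly.

\begin{lemma}\label{jets}
For each $J$ and all small $\ve,h>0$, there are $P_1,P_2=O(h)$ and $P_3=O(\ve+h)$ such that, for every $\theta$, the Taylor polynomials of degree $J$ of $\fe$ and $\fr$ at $X_*$ vanish.
\end{lemma}
\begin{proof}
By \eqref{lead} and an integration by parts in $\theta$,
\[
\av(\fe V_\theta+\fr Y_\theta)|_{h=0}=-2\rho^{-1}(S+1)\av(VY_\theta)=0 .
\]
Hence $\mathfrak f:=h^{-1}\av(\fe V_\theta+\fr Y_\theta)$ extends smoothly to $h=0$. Write $\bar U=(X_0-1)^2P_3$. At order $h$, this function enters $\fr$ only through the summand $h\Box_X\bar U$. It enters $\fe$ only through a summand independent of $\theta$, which does not contribute to $\av(\fe V_\theta)$. Therefore
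\[
\mathfrak f|_{h=0}=\Box_X\bar U+(\text{terms independent of }P_3).
\]

Let $\Psi(\ve,h;P_2,P_1,P_3)$ be the Taylor polynomial of degree $J$ at $X_*$ of $(\fr-\av\fr,\ \fe,\ \mathfrak f)$. Derivatives in $\theta$ occur only under $\av$ or $\p_\theta^{-1}$. So $\Psi$ is a smooth map into the Banach space of the triples $(P_2,P_1,P_3)$, and it vanishes at the origin.

The derivative of $\Psi$ in $(P_2,P_1,P_3)$ at the origin is block triangular. Its diagonal blocks send $P$ to the Taylor polynomials of
\[
-2\rho^{-1}(S+1)\big((X_0-1)P\big),\qquad2\rho^{-1}S\big((X_0-1)P\big),\qquad\Box_X\big((X_0-1)^2P\big).
\]
The plane $X_0=1$ is noncharacteristic for $S$ and for $\Box_X$. So the Cauchy--Kovalevskaya recursion for Taylor coefficients inverts each block. The implicit function theorem gives a locally unique solution of $\Psi=0$, which is smooth in $(\ve,h)$.

At $h=0$, the choice $P_1=P_2=0$ solves the first two equations, and the third then has a solution $P_3=O(\ve)$. Uniqueness gives the stated bounds.

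Finally,
\[
\av\fr=h\mathfrak f-\av(\fe V_\theta)-\av\big((\fr-\av\fr)Y_\theta\big),
\]
so the Taylor polynomial of $\av\fr$ vanishes as well.
\end{proof}

Take $h=1/T=e^{-1/\ve}$. In \eqref{ansatz}, multiply $P_1,P_2,P_3$ by a fixed cutoff $\beta(X)$ that equals $1$ near $X_*$ and is supported in $\{\frac12<X_0<2,\ \chi>0\}$. This defines the approximate solution. It coincides with \eqref{profile} for $t\le T/2$, and we extend it by zero for $z\notin\operatorname{supp}\chi$.

For $\frac12\le X_0\le2$, the functions $\fe$ and $\fr$ are $O(h)$ together with their derivatives, by \eqref{lead} and Lemma \ref{jets}. Put $\mathfrak d=\min(1,|X-X_*|)$. By Taylor's formula, their derivatives of order at most $n$ are $O(h\mathfrak d^{J-n})$.

Define
\[
\ell=\log(T/t),\qquad\fm=\ve\big(\ell+c_0\psi(z)\big),\qquad\mathcal D=\{t\ge1,\ \fm>0\}.
\]
Choose $c_0>0$ so small that $t<2T$ on $\mathcal D$ and
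\begin{equation}\label{mtime}
-\p_t\fm\ge\frac{\ve}{2t},\qquad-\p_t\fm\ge2|\nabla\fm| .
\end{equation}
On $\mathcal D$ we have $\fm\le2$ and
\[
Y_\theta\ge\psi+\ve\ell\chi-O(h|\ell|)\gtrsim\psi+\ve|\ell|\gtrsim\fm .
\]
Indeed, $\psi+\ve\ell\chi\ge\max(\psi,\ve\ell)$ if $\ell\ge0$, while $|\ell|\le c_0\psi$ if $\ell<0$. So $\ua$ is defined on $\mathcal D\times\T$.

The fields $L_j$ and $\Omega$ annihilate $\rho$. Hence, in the variables $(t,x,\theta)$, each $Z$ is a combination of $tD_i$ and $Y_\theta^{-1}\p_\theta$ whose coefficients are bounded together with their $tD_i$ and $\p_\theta$ derivatives. It follows that
\begin{equation}\label{uapp}
|\p\ua|\le C\ve t^{-1},\qquad|Z^a\p\ua|\le C\ve t^{-1}\fm^{1-2|a|}\quad(1\le|a|\le n+1).
\end{equation}
Here \emph{$C$ does not depend on $J$} once $\ve$ is small depending on $J$. This is because the corrections change $\Phi$, $tv$ and $tDU$ by $O_J(h)$. By \eqref{Err} and \eqref{sym}, for $|a|\le n$,
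\begin{equation}\label{errb}
|Z^a\Err|\ls_J t^{-3}\fm^{-2|a|-1}\times
\begin{cases}\ve,&t\le T/2,\\ \mathfrak d^{J-n},&t\ge T/2.\end{cases}
\end{equation}

\subsection{The backward energy estimate}

Let $\zeta_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For small $\eta>0$ put
\[
\zeta=\zeta_0(\ve\ell/\fm)\,\zeta_0(\fm/\eta-2)\quad\text{on }\mathcal D,
\]
and $\zeta=0$ elsewhere. Then $\zeta=1$ where $t\le T$ and $\fm\ge2\eta$. On $\operatorname{supp}\zeta\cap\{r\le t\}$ we have, uniformly in $\eta$,
\begin{equation}\label{zeta}
|Z^a\zeta|\ls\fm^{-|a|},\qquad\fm\gtrsim\ve(|\ell|+\psi)\gtrsim\ve\mathfrak d^2 .
\end{equation}
We solve
\begin{equation}\label{weq}
g^{\alpha\beta}(\p\ua+\p w)\p^2_{\alpha\beta}w+\big[g^{\alpha\beta}(\p\ua+\p w)-g^{\alpha\beta}(\p\ua)\big]\p^2_{\alpha\beta}\ua=-\zeta\,\Err
\end{equation}
backward from zero data at $t=2T$. To obtain coefficients that are regular everywhere, multiply $\p\ua$ and $\p^2\ua$ by $\zeta_0(4\fm/\eta-2)$. The level sets of $\fm$ are spacelike by \eqref{mtime}, so $w=0$ on $\{\fm\le\eta\}$, and this modification has no effect. The solution is supported in $r\le6T$.

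For an integer $k\ge2n+2$, to be chosen below, let $J=n+2k+2$ and
\[
M_a=(\w x+2t)^\kappa\,\fm^{2|a|-k},\qquad\mathfrak E(t)^2=\sum_{|a|\le n}\|M_a\p Z^aw(t)\|^2_{L^2}.
\]

\begin{lemma}\label{back}
If $k$ is large and then $\ve$ is small, $w$ exists down to $t=1$ and $\mathfrak E(t)\ls\ve$, uniformly in $\eta$.
\end{lemma}
\begin{proof}
Assume that $\mathfrak E\le\ve^{1/2}$ on a time interval ending at $2T$.

\emph{Pointwise bound.} Let $|a|\le n-3$. Freeze the weight $\fm^{2|a|+6-k}$ at time $t$, multiply it by $\p_y^jZ^a\p w$ for $j=0,1$, and apply Lemma \ref{sob} without $\omega_0$. A field $\Gamma$ falling on the frozen weight costs at most a factor $C_k\fm^{-1}$, since $\fm$ does not depend on $x$ for $r\ge t$. We obtain
\begin{equation}\label{wpw}
|Z^a\p w|\le C_kt^{-1/2-\kappa}\fm^{k-2|a|-6}\,\mathfrak E\le C_k\ve^{1/2}t^{-1/2-\kappa}\fm^2 .
\end{equation}

\emph{Commuted equation.} For $|a|\le n$ write
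\[
g^{\alpha\beta}(\p\ua+\p w)\p^2_{\alpha\beta}Z^aw=f_a-Z^a(\zeta\Err).
\]
Each term of $f_a$ is a bounded function times at least two factors $Z^{b_i}\p\ua$ or $Z^{b_i}\p w$, where $\sum|b_i|\le|a|+1$. At least one factor involves $w$, and all such factors have $|b_i|\le|a|$. Let $Z^{b_1}\p w$ be the one of highest order.

If $\sum|b_i|\le|a|$, then $\fm^{2|a|}\ls\prod\fm^{2|b_i|}$. If $\sum|b_i|=|a|+1$, we lose a factor $\fm^{-2}$. In that case some other factor has $|b_i|\ge1$. If it involves $\ua$, then \eqref{uapp} returns one power of $\fm$. Any second factor involving $w$ has order at most $(n+1)/2\le n-3$, and \eqref{wpw} returns two powers. Therefore
\begin{equation}\label{fb}
M_a|f_a|\le\Big(\frac{C\ve}{t\fm}+C_k\ve^{1/2}t^{-1/2-\kappa}\Big)\sum_{|b|\le n}M_b|\p Z^bw|,
\end{equation}
where $C$ is independent of $k$. The gradient of $g(\p\ua+\p w)$ is bounded by the same bracket.

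\emph{Source term.} We use \eqref{errb} and \eqref{zeta}. The source is supported in $r\le t$. We have $\fm\ge\frac12$ for $t\le T^{1/2}$, and $\fm\gtrsim\ve$ for $t\le T/2$. For $t\ge T/2$ we have $\mathfrak d^{J-n}\fm^{-k-1}\ls_k\ve^{-k-1}$ on $\operatorname{supp}\zeta$. Since $\kappa<1$,
\begin{equation}\label{src}
\int_1^{2T}\|M_aZ^a(\zeta\Err)\|_{L^2}\,dt\ls_k\ve\int_1^\infty t^{\kappa-2}dt+\ve^{-k-1}\int_{T^{1/2}}^\infty t^{\kappa-2}dt\ls_k\ve .
\end{equation}

\emph{Energy inequality.} By \eqref{mtime},
\[
\p_tM_a\ge2|\nabla M_a|,\qquad\p_tM_a\ge\frac{(k-2n)\ve}{2t\fm}M_a .
\]
Multiply the commuted equation by $M_a^2\p_tZ^aw$ and integrate over $[t,2T]$. The metric is close to the Minkowski metric. So the derivatives of the weight contribute, on the same side as the energy at time $t$, at least
\[
c(k-2n)\int_t^{2T}\!\!\int\frac{\ve}{t'\fm}M_a^2|\p Z^aw|^2,
\]
with $c>0$ independent of $k$. Fix $k$ so large that, after summation over $a$, this absorbs all terms carrying the factor $C\ve/(t\fm)$. What remains is
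\[
\mathfrak E(t)^2\ls_k\int_t^{2T}\Big(\ve^{1/2}t'^{-1/2-\kappa}\mathfrak E^2+\mathfrak E\sum_{|a|\le n}\|M_aZ^a(\zeta\Err)\|_{L^2}\Big)dt' .
\]
As $\kappa>\frac12$, \eqref{src} gives $\mathfrak E\ls_k\ve$. This improves the assumption, and the lemma follows by continuity.
\end{proof}

Let $\eta\to0$. By compactness, a subsequence converges on compact subintervals of $[1,T)$ to a solution $w$ of \eqref{weq} with $\zeta=1$, which still satisfies $\mathfrak E\ls\ve$. Then $u=\ua+w$ solves \eqref{scalar} for $1\le t<T$. By \eqref{uapp} and \eqref{wpw}, $\p u=O(\ve)$ and $\p^2w=O(\ve)$.

At $z=z_0$, $\theta=0$ and $t$ near $T$, we have $Y_\theta\approx\ve(T-t)/T$ and $|v_\theta|\approx\ve/T$. Thus
\[
|\p_y^2\ua|=|v_\theta|/Y_\theta\approx(T-t)^{-1},
\]
which is the asserted blow-up.

\subsection{Size of the data}

At $t=1$ the function $u$ has compact support. Put
\[
e_j=\sum_{|a|\le n-2j}\|\w x^{\kappa+j}\p^{j+1}Z^au(1)\|_{L^2},\qquad0\le j\le N,
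\]
where $\p^{j+1}$ runs over all derivatives of order exactly $j+1$. These numbers are finite, and $e_0\ls\ve$ by Lemma \ref{back} and \eqref{uapp}. Suppose that $e_0,\dots,e_j\ls\ve$, and let $f=\p^jZ^au$ with $|a|\le n-2j-2$.

Since $x_i\p_t=L_i-\p_i$ at $t=1$, we have $\|\w x^{\kappa+j+1}\p_t\p f\|_{L^2}\ls e_j$. Integration by parts gives
\[
\|\w x^{\kappa+j+1}\nabla_{x,y}^2f\|_{L^2}\ls\|\w x^{\kappa+j+1}(\p_t^2f-\Box f)\|_{L^2}+\|\w x^{\kappa+j}\nabla_{x,y}f\|_{L^2}.
\]
Each term of $\Box f$ is a bounded function times at least two factors $\p^{j_i+1}Z^{a_i}u$, with $|a_i|\le|a|$ and $\sum j_i=j+1$. By the Sobolev inequality, every factor with $j_i\le j$ is $O(\ve\w x^{-j_i})$. Hence $e_{j+1}\ls\ve+\ve e_{j+1}$, and so $e_{j+1}\ls\ve$.

Hardy's inequality $\|\w x^{\kappa-1}u\|_{L^2}\ls\|\w x^\kappa\nabla_xu\|_{L^2}$ controls the undifferentiated term. Thus $\|(u,\p_tu)(1)\|_{N,\kappa}\ls\ve$. Translating time and undoing the rescaling proves Theorem \ref{thm2} for $\kappa<1$, with $c=|n_0|^{-1}$.

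Finally consider \eqref{model}. Its right side has mean zero in $y$ and depends only on $P_{\ne0}u$. So $P_{\ne0}u$ is again a solution, and it has the same $\p_y^2u$. By the Poincar\'e inequality, for every $j\ge0$,
\[
\|P_{\ne0}(u_{(0)},u_{(1)})\|_{N,\kappa+j}\ls\|\p_y^j(u_{(0)},u_{(1)})\|_{N,\kappa+j}\ls\|(u_{(0)},u_{(1)})\|_{N+j,\kappa}.
\]
The case already proved, with $N+j$ in place of $N$, gives the last assertion of Theorem \ref{thm2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm1} gives sufficiency. Theorem \ref{thm2} and the uniqueness of classical solutions show that (N2) is necessary.

Suppose that (N2) holds and (N3) fails. Solutions independent of $y$ then solve an equation of the form \eqref{scalar} on $\R^{1+2}$ that satisfies the quadratic null condition and violates the cubic one. Alinhac \cite{Al01b} proved that for such an equation, and for $f_0,f_1\in C_0^\infty(\R^2)$ satisfying a generic nondegeneracy condition, the solution with data $(\ve f_0,\ve f_1)$ blows up in finite time for all small $\ve>0$. So (N3) is necessary as well.
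\end{proof}

\appendix
\section{Derivation of the normal form}

\begin{proof}[Proof of Lemma \ref{NF}]
Under (N2), $F_2(u_*)$ is a linear combination of
\[
Q_0(u_*,u_*),\qquad\Box u_*\,\p u_*,\qquad Q_{\alpha\beta}(f,u_*)\ \text{ with }f=u_*\text{ or }f=\p u_* .
\]
This is standard \cite{Sogge}. For a quasilinear term with symbol $q(\xi,\zeta)$, linear in $\zeta$, one has $q(\xi,\xi)=\xi^2l(\xi)$ with $l$ linear. Then $q(\xi,\zeta)-\xi^2l(\zeta)$ vanishes for $\zeta=\xi$, so it is a combination of the $\xi_\gamma(\xi_\alpha\zeta_\beta-\xi_\beta\zeta_\alpha)$.

The term $\Box u_*\p u_*$ is of type \eqref{N2}. The identity
\begin{equation}\label{Q0}
2Q_0(f,g)=\Box(fg)-g\Box f-f\Box g
\end{equation}
handles $Q_0$, and it also holds inside any $\cT$. It remains to treat $Q_{\alpha\beta}(f,g)$.

Consider the modes $n$ of $f$ and $n'$ of $g$, both nonzero. Let $\xi=(k,n)$ and $\zeta=(l,n')$ be the symbols of $-i\p$ acting on the two factors, with $k,l\in\R^{1+2}$. Products of $k,l$ and of $\xi,\zeta$ are taken in the Minkowski metric, so that
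\[
\xi^2=k^2-|n|^2,\qquad\zeta^2=l^2-|n'|^2,\qquad\xi\cdot\zeta=k\cdot l-n\cdot n' .
\]
Up to sign, $\xi^2$, $\zeta^2$ and $\xi\cdot\zeta$ are the symbols of $g\Box f$, $f\Box g$ and $Q_0(f,g)$. Likewise, for $\alpha,\beta\le2$, $w_{\alpha\beta}=k_\alpha l_\beta-k_\beta l_\alpha$ is the symbol of $Q_{\alpha\beta}(f,g)$.

\emph{Collinear frequencies.} This is the only case when $d=1$. If $\alpha,\beta\le2$, the term is already of type \eqref{N1}. If $\alpha,\beta\ge3$, it vanishes. In the mixed case $\alpha\le2$, $\beta=2+j$, use $n=(n\cdot n')n'/|n'|^2$ to write the symbol as
\[
k_\alpha n'_j-l_\alpha n_j=\frac{n'_j}{|n'|^2}\big(|n'|^2k_\alpha-(n\cdot n')l_\alpha\big)=\frac{n_j'}{|n'|^2}\big(l^\gamma w_{\alpha\gamma}-\zeta^2k_\alpha+(\xi\cdot\zeta)l_\alpha\big).
\]
The factor $n_j'/|n'|^2$ is bounded. The three terms correspond to $Q_{\alpha\gamma}(f,\p g)$ with $\gamma\le2$, to $\p f\,\Box g$, and to $Q_0(f,\p g)$. By \eqref{Q0}, they have the required form with $p=3$.

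\emph{Non-collinear frequencies.} Let
\[
\Delta=|n|^2|n'|^2-(n\cdot n')^2=|n\wedge n'|^2 .
\]
Here $n\wedge n'$ is a nonzero element of the lattice $\Lambda^*\wedge\Lambda^*$. Hence $\Delta\ge c(\Lambda)>0$. Expanding $|n|^2$, $|n'|^2$ and $n\cdot n'$ gives
\[
1=\Delta^{-1}\Big(k^\gamma l^{\gamma'}w_{\gamma\gamma'}-k^2\zeta^2-|n'|^2\xi^2+(\xi\cdot\zeta)(k\cdot l+n\cdot n')\Big).
\]
Multiply the symbol of $Q_{\alpha\beta}(f,u_*)$ by this identity. That symbol has degree at most $(2,1)$ in the two factors $u_*$. The first term is then of type \eqref{N1}, and the next two are of type \eqref{N2}. By \eqref{Q0}, the last is $\Box$ of a term of degree at most $(3,2)$, plus terms of type \eqref{N2}. All of them have the required form with $p=5$.

Summing over $n$ and $n'$ and taking real parts completes the proof.
\end{proof}

\end{document}
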